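\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\case}[2]{\par\smallskip\noindent\textbf{Case #1:} \emph{#2}}

\title{All exceptions to \.{Z}ak's conjecture on graph packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\.{Z}ak conjectured that two $n$-vertex graphs $G$ and $H$ pack if their larger maximum degree $\Delta$ is at most $n-2$ and $e(G)+e(H)+\Delta\le 3n-7$. Gy\H{o}ri, Kostochka, McConvey and Yager gave a counterexample on $12$ vertices and proved the statement with $418{,}275$ in place of $7$. We settle the problem for every $n$. Under \.{Z}ak's hypotheses the graphs pack unless the clique number of one exceeds the independence number of the other, or both are $2K_3\cup K_1$. Hence the conjecture is true exactly when $n\le5$ or $n\ge 29$, and the best constant valid for all $n$ is $11$.
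\end{abstract}

\section{Introduction}

Two $n$-vertex graphs $G$ and $H$ \emph{pack} if some bijection $V(G)\to V(H)$ sends no edge to an edge. We write $\Delta=\max\{\Delta(G),\Delta(H)\}$ and $F(G,H)=e(G)+e(H)+\Delta$. The basic sufficient conditions for packing are due to Sauer and Spencer~\cite{SS} and to Bollob\'as and Eldridge~\cite{BE}. One of them is the following.

\begin{thm}[\cite{BE}]\label{BE}
If $\Delta\le n-2$ and $e(G)+e(H)\le 2n-3$, then $G$ and $H$ pack unless they form one of the pairs
$\{2K_2,K_3\cup K_1\}$, $\{K_2\cup K_3,K_3\cup\overline K_2\}$, $\{2K_3,K_3\cup\overline K_3\}$, $\{3K_2,K_4\cup\overline K_2\}$, $\{2K_2\cup K_3,K_4\cup\overline K_3\}$, $\{K_2\cup2K_3,K_4\cup\overline K_4\}$, $\{3K_3,K_4\cup\overline K_5\}$.
\end{thm}

Teo and Yap~\cite{TY} treated pairs with $2n-2$ edges. \.{Z}ak~\cite{Z} showed that many more edges can be allowed when $\Delta$ is smaller. He proved that $F(G,H)<\frac52n-2$ suffices for $n\ge10^{10}$, and that $F(G,H)\le 3n-96n^{3/4}-65$ suffices when $\Delta\le n-2$. He also proposed an exact bound.

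\begin{conj}[\cite{Z}]\label{conj}
If $\Delta\le n-2$ and $F(G,H)\le 3n-7$, then $G$ and $H$ pack.
\end{conj}

For $n\ge8$, two copies of $K_3\cup K_{1,n-4}$ have $F=3n-6$ and do not pack, so the bound cannot be raised. Gy\H{o}ri, Kostochka, McConvey and Yager~\cite{GKMY} noticed that $4K_3$ and $K_5\cup\overline K_7$ form a counterexample with $F=3n-10$. They suggested that there might be only finitely many counterexamples, and they proved the conjecture up to a constant.

\begin{thm}[\cite{GKMY}]\label{old}
If $\Delta\le n-2$ and $F(G,H)\le 3n-418{,}275$, then $G$ and $H$ pack.
\end{thm}

Call a pair \emph{blocked} if $\omega(G)>\alpha(H)$ or $\omega(H)>\alpha(G)$. A blocked pair cannot pack. Neither can two copies of $2K_3\cup K_1$ (see~\cite{BS}), since all triangles in the complement of this graph share a vertex. Our main result says that there are no other counterexamples.

\begin{thm}\label{main}
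Let $G$ and $H$ be $n$-vertex graphs with $\Delta\le n-2$ and $F(G,H)\le 3n-7$. Then $G$ and $H$ fail to pack if and only if the pair is blocked or $G\cong H\cong 2K_3\cup K_1$.
\end{thm}

\begin{cor}\label{cor}
{\rm(a)} If $\Delta\le n-2$ and $F(G,H)\le 3n-11$, then $G$ and $H$ pack. The constant $11$ is best possible.

{\rm(b)} Conjecture~\ref{conj} holds for graphs of order $n$ if and only if $n\le5$ or $n\ge29$.

{\rm(c)} If $n\ge16$ and $F(G,H)<\frac52n-2$, then $G$ and $H$ pack. This fails for $n=15$.
\end{cor}

As in~\cite{GKMY}, we study a minimal counterexample and use the list version of Theorem~\ref{BE} proved in~\cite{List}. The induction in~\cite{GKMY} runs over list packings. Ours runs over ordinary pairs, so we do not sharpen the list version of Theorem~\ref{old}. We delete a vertex of small degree from each graph, pack what remains, and apply the exchange argument of Sauer and Spencer. This gives three or four vertices whose degrees sum to at least $n$. We then place some of them by hand so that the list theorem applies to the rest. Placing a few vertices and finishing with a list packing is also the strategy of recent work on large digraphs~\cite{CZ}.

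Section~\ref{setup} collects the tools and reduces our results to Theorem~\ref{tech}. In Section~\ref{small} we show that a minimal counterexample has no component with fewer than three vertices. Section~\ref{supports} shows that one of its graphs has leaves with different neighbors, and Section~\ref{two} shows that the other graph has no vertex of degree $2$. Section~\ref{end} completes the proof.

\section{The setup}\label{setup}

For a vertex set $S$, let $d(S)$ be its degree sum, $N(S)$ the union of the neighborhoods of its vertices, and $c(S)$ the number of edges meeting $S$. A vertex is not counted among its own non-neighbors. A \emph{$b$-vertex} is a vertex of degree $b$, a \emph{leaf} is a $1$-vertex, and the neighbor of a leaf is its \emph{support}. We write $\ell(G)$ for the number of leaves and put
\[
\xi(G)=\sum_{v\in V(G)}(d(v)-2).
\]
The seven pairs in Theorem~\ref{BE} are called \emph{exceptional}. Each is blocked and has exactly $2n-3$ edges. In each of them, for some $k\in\{2,3\}$, one graph is $K_{k+1}$ together with at least one isolated vertex, and the other is a union of $k$ disjoint cliques of order $2$ or $3$.

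Following~\cite{List}, we record forbidden assignments by \emph{yellow} edges between $V(G)$ and $V(H)$.

\begin{thm}[\cite{List}]\label{list}
Suppose that the pair $(G,H)$ is not exceptional, $\Delta\le n-2$, and each vertex meets at most $n-1$ yellow edges. If there are at most $2n-3$ edges in all, yellow ones included, then $G$ and $H$ have a packing $f$ in which no pair $vf(v)$ is yellow.
\end{thm}

\begin{thm}[\cite{KK}]\label{KK}
If $2\Delta(G)\Delta(H)\le n$, then $G$ and $H$ pack unless one is a perfect matching and the other contains $K_{n/2+1}$ or is $K_{n/2,n/2}$ with $n/2$ odd. In particular, they pack if $\Delta\le2$ and $n\ge8$.
\end{thm}

The next lemma is the exchange argument of~\cite{SS}. A \emph{conflict} of a bijection $V(G)\to V(H)$ is an edge of $G$ that is sent to an edge of $H$.

\begin{lem}\label{swap}
Suppose that $G$ and $H$ do not pack and that all conflicts of a bijection $f$ contain $x$. Put $y=f(x)$, $U=f^{-1}(N(y))$, $W=f(N(x))$ and $C=U\cap N(x)$. Then $C\neq\emptyset$ and
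\[
V(G)=C\cup N(U)\cup f^{-1}(N(W)-y).
\]
Moreover, $d(U)+d(W)\ge n$, with strict inequality if $C$ meets $N(U)$.
\end{lem}

\begin{proof}
Since $f$ has a conflict, $C\ne\emptyset$ and $x\in N(U)$. If a vertex $v$ were outside the union, exchanging $f(x)$ and $f(v)$ would give a packing. Finally, $|N(U)|\le d(U)-|C|+1$ and $|N(W)-y|\le d(W)-|C|$.
\end{proof}

The Caro--Wei bound~\cite{Caro,Wei} states that $\alpha(G)\ge\sum_v1/(d(v)+1)$, with equality only for unions of disjoint cliques. So for each positive integer $m$,
\begin{equation}\label{CW}
e(G)-mn+\binom{m+1}2\alpha(G)\ \ge\ \sum_{v\in V(G)}\frac{(d(v)-m)(d(v)-m+1)}{2(d(v)+1)}\ \ge\ 0 .
\end{equation}
This restricts blocked pairs severely.

\begin{lem}\label{blocked}
Let $D\ge\max\{\Delta,3\}$ and $\sigma=3n-7-D-e(G)-e(H)\ge0$. Suppose that $\alpha(G)=k$ and that $H$ consists of a $(k+1)$-clique $K$, further vertices, and $j$ further edges. Let $\eta$ and $\varepsilon$ denote the left side of~\eqref{CW} for $m=2$ and $m=3$, respectively. Then:

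{\rm(a)} $j+\sigma+\varepsilon+D-k=(k-2)(7-k)/2\le3$, and $3\le k\le D\le8$;

{\rm(b)} $n-k-1-j=3+\sigma+\eta+D-k+\binom{k-2}2$, and $H$ has at least this many tree components, one of which is an isolated vertex;

{\rm(c)} every $k$-clique of $H$ lies in $K$.
\end{lem}

\begin{proof}
Both identities follow by substituting $e(H)=\binom{k+1}2+j$ and $e(G)=3n-6k+\varepsilon=2n-3k+\eta$ into the definition of $\sigma$. Since $D\ge\max\{k,3\}$, the rest of (a) follows. Start from $K$ and $n-k-1$ isolated vertices. Each further edge lowers the number of tree components by at most one. So there are more than $j$ tree components, and one of them has no edge. A $k$-clique not contained in $K$ either misses $K$, so that $j\ge\binom k2$, or meets $K$, so that $j\ge k-1$ and $D>k$. In both cases $j+D-k\ge k$, contrary to (a).
\end{proof}

We also need a simple discharging estimate.

\begin{lem}\label{charge}
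Let $t\ge b$, and let $S\subseteq T$ be sets of vertices of degree at least $b$ in a graph. Suppose that every $b$-vertex in $S$ has a neighbor in $T$ of degree at least $t$. Then for each $v\in T$,
\[
\sum_{w\in T}(d(w)-b)\ge |S|-b-1-\frac{b+1}{t+1}\,(|S|-d(v)-1).
\]
\end{lem}

\begin{proof}
Put $\theta=(t-b)/(t+1)$. A vertex $w\in T-v$ pays $\theta$ to each member of $N[w]$ if $d(w)\ge t$, and pays $\theta$ to itself if $b<d(w)<t$. It spends at most $d(w)-b$, and every vertex of $S-N[v]$ is paid. So the sum is at least $d(v)-b+\theta(|S|-d(v)-1)$.
\end{proof}

Call a pair \emph{admissible} if $\Delta\le n-2$ and $e(G)+e(H)+\max\{\Delta,3\}\le3n-7$. The statement that we prove by induction is the following.

\begin{thm}\label{tech}
Every admissible pair that is not blocked packs.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{tech}]
Suppose that the pair is not blocked and does not pack. Then $\Delta\le2$. Theorems~\ref{BE} and~\ref{KK} leave only the case $\Delta=2$, $n=7$, $e(G)+e(H)=12$. After deleting any edge the graphs pack by Theorem~\ref{BE}. If the edge were at a leaf $x$, Lemma~\ref{swap} would give $7\le6$. So all degrees are $0$ or $2$. The complements of $C_7$ and $C_3\cup C_4$ contain $C_5$, and the complement of $C_6$ contains both $C_6$ and $2K_3$. Only $G\cong H\cong2K_3\cup K_1$ remains.
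\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Two copies of $2K_3\cup K_1$ have $n=7$ and $F=3n-7$. Now let $\omega(H)>\alpha(G)=k$ and $F\le3n-7$. Then $e(H)+\Delta\ge k(k+3)/2$. By~\eqref{CW} with $m=3$ we have $F\ge3n-k(9-k)/2\ge3n-10$, and $k\le7$. With $m=2$ and $m=4$ we get $6\le n\le k(17-k)/2-7\le28$.

Conversely, the third, fifth and sixth pairs in Theorem~\ref{BE} are counterexamples for $n=6,7,8$. For $9\le n\le28$, let $k=\lceil n/4\rceil$, let $G$ consist of $k$ disjoint cliques of order $3$ or $4$, and let $H=K_{k+1}\cup\overline K_{n-k-1}$. This pair is blocked and has $F=3n-k(9-k)/2\le3n-7$. For $k=4$ it has $F=3n-10$. This proves (a) and (b).

If $\Delta\le n-2$, then (c) follows from (a). If $G$ has a vertex of degree $n-1$, then fewer than $n/2$ other edges are present. Send this vertex to an isolated vertex of $H$ and apply Theorem~\ref{BE} to the rest. For $n=15$, take $5K_3$ and $K_6\cup\overline K_9$.
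\end{proof}

\section{Small Components in a Minimal Counterexample}\label{small}

Let $(G,H)$ be a counterexample to Theorem~\ref{tech} with the fewest vertices and, subject to this, the fewest edges. Put $D=\max\{\Delta,3\}$ and $e(G)+e(H)=2n-3+r$. By Theorem~\ref{BE} and admissibility,
\begin{equation}\label{basic}
1\le r\le n-4-D,\qquad \xi(G)+\xi(H)=2r-6\le 2n-14-2D .
\end{equation}
Thus $n\ge8$, and every vertex has at least $r+3$ non-neighbors. By minimality, each edge of $G$ is the only conflict of some bijection. The lemmas of Sections~\ref{small}--\ref{two} also hold with $G$ and $H$ interchanged.

For $X\subseteq V(G)$ and $Y\subseteq V(H)$ with $|X|=|Y|=p$, write $G'=G-X$, $H'=H-Y$ and $n'=n-p$. If $p\le r+2$, then $D\le n'-2$. If in addition $c(X)+c(Y)\ge3p$, we call $(G',H')$ a \emph{reduction}. A reduction is admissible, so it packs or is blocked. In the second case Lemma~\ref{blocked} applies to it, in one of the two orders, with the same $D$ and with $\sigma\ge c(X)+c(Y)-3p$.

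A \emph{placement} is a packing $f$ of $G[X]$ with $H[Y]$. For each $x\in X$, join every vertex of $N(x)-X$ to every vertex of $N(f(x))-Y$ by a yellow edge. A packing of $G'$ and $H'$ that avoids the yellow edges would extend $f$ to a packing of $G$ and $H$. The \emph{gain} of the placement is
\[
c(X)+c(Y)-2p-(\text{number of yellow edges}).
\]
A vertex is \emph{free} if it is isolated in $G'$ or $H'$ and meets no yellow edge. The placement is \emph{safe} if
\begin{itemize}
\item no vertex meets $n'$ yellow edges, and
\item either some vertex is free or $\Delta(G'),\Delta(H')\le n'-2$.
\end{itemize}
The first condition holds if each of $G'$ and $H'$ has a vertex meeting no yellow edge. The second holds if $p\le r+2$. Both hold if $p\le r+2$ and all yellow edges arise from the same $x$.

\begin{lem}\label{gain}
A safe placement has gain at most $r$. If its gain is $r$, then it has no yellow edges and $(G',H')$ is exceptional.
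\end{lem}

\begin{proof}
If the gain is at least $r$, then at most $2n'-3$ edges remain, yellow ones included. Theorem~\ref{list} gives the result unless some vertex has degree $n'-1$ in $G'$ or $H'$. In that case a free vertex lies in the other graph, and we match the two. Now $m=n'-1$ vertices remain on each side. The numbers $e_1,e_2,e_3$ of remaining edges of $G$, edges of $H$ and yellow edges sum to at most $m-1$. If $m=1$ we have a packing. Otherwise a random bijection violates on average $e_1e_2/\binom m2+e_3/m<1$ constraints, and again we have a packing.
\end{proof}

\begin{lem}\label{iso1}
If $G$ has an isolated vertex $x$, then $\Delta(H)\le2$.
\end{lem}

\begin{proof}
Suppose that the set $T$ of vertices of degree at least $3$ in $H$ is nonempty. For each $y\in T$, the reduction $(G-x,H-y)$ cannot pack, so it is blocked.

Suppose first that for some $y\in T$ the clique $K$ lies in $H-y$. Then $\omega(H)\le\alpha(G)=k+1$. By Lemma~\ref{blocked}(c), $H$ has at most one other $(k+1)$-clique, and such a clique shares $k$ vertices with $K$. So some $v\in K\subseteq T$ has $\omega(H-v)\le k$, and $(G-x,H-v)$ must be blocked by a clique in $G-x$. Then $G-x$ has three tree components, one of them an isolated vertex. By~\eqref{CW} the first reduction has $\varepsilon\ge5$, contrary to Lemma~\ref{blocked}(a).

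Hence $\alpha(H-y)<\omega(G)\le\alpha(H)$ for all $y\in T$, and every maximum independent set of $H$ contains $T$. Fix such a set $I$ and a vertex $y\in T$. Each neighbor of $y$ has degree at most $2$, and it has a second neighbor in $I$, since otherwise it could replace $y$. So $H-y$ has three leaves, $\varepsilon\ge2$, and $j+D-k\le1$. Thus $K$ is a component of $G$, and $G$ has at most one other edge. Send $K$ to $I$. Since $H-I$ has at least three vertices and maximum degree at most $1$, this extends to a packing.
\end{proof}

\begin{lem}\label{iso2}
Neither graph has an isolated vertex.
\end{lem}

\begin{proof}
Let $x_0$ be isolated in $G$. By Lemma~\ref{iso1} and Theorem~\ref{KK}, $\Delta(H)\le2$ and $\Delta(G)=D$. By Lemma~\ref{iso1} again, $H$ has no isolated vertex. For a non-isolated $x\in V(G)$, apply Lemma~\ref{swap} to a bijection whose only conflict is at $x$. Here $|U|\le2$ and $d(W)\le2d(x)$, so
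\begin{equation}\label{low}
G\text{ has at most }2d(x)-1\text{ isolated vertices, and }\ r\le2d(x)+D-4 .
\end{equation}
The last inequality is strict unless $G$ has two nonadjacent $D$-vertices. Choose nonadjacent $u,z\in V(G)$ with $d(u)=D$ and $d(z)$ as large as possible.

\case{1}{$d(z)=0$.} Then $G$ has at least four isolated vertices. The other vertices form $N[u]$, and by~\eqref{low} they have degree at least $3$. If $N[u]$ were a clique, then $\omega(G)\le\alpha(H)$ would give a packing. So it is not a clique, and $D\ge4$.

Take a vertex $y$ of minimum degree in $H$, in no triangle if possible. It lies in a maximum independent set. Send $u$ to $y$ and isolated vertices to $N(y)$. No yellow edges arise, and each of $\omega(G)$, $\alpha(H)$ and $D$ drops by one. Also $\omega(H')\le3\le\alpha(G')$, so $(G',H')$ is not blocked. We deleted at least $D+1$ edges if $y$ is a leaf, $D+3$ if $y$ is in a triangle, and $D+4$ otherwise. So $(G',H')$ is admissible, and hence packs, unless $D=4$ and $H$ is a union of triangles. In that case $G$ has a $3$-vertex, so~\eqref{low} gives $n=9$, and $r=1$. The gain is $1$, contrary to Lemma~\ref{gain}.

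\case{2}{$d(z)\ge1$.} Let $Q$ be a component of $H$, chosen to be $K_2$ or $K_3$ if possible. Label its vertices in order as $y_1,y_2,\dots$ if it is a path, and as $y_0,y_1,\dots$ if it is a cycle. We claim that
\begin{equation}\label{rsmall}
r\le\begin{cases}D-2&\text{if $G$ has a leaf,}\\ D-1&\text{if $d(z)=2$,}\\ 2d(z)-4&\text{if $G$ has no leaf and $d(z)\ge3$.}\end{cases}
\end{equation}
The first two bounds follow from~\eqref{low}. For the third, send $z$ to $y_1$, and send $x_0$ to $y_0$ if $y_0$ exists. This gives a reduction. Suppose that it is blocked; the clique is then in $G'$. If $Q$ is $K_2$ or $K_3$, then $H'$ has an isolated vertex, so $\varepsilon\ge3$, $j=0$ and $D=k$. Then all neighbors of $z$ are leaves, which is excluded. Otherwise $H'$ consists of paths and of cycles of length at least $4$. Checking each component gives $e(H')\ge3n'-5k$, so $\varepsilon\ge k$, contrary to Lemma~\ref{blocked}(a). Thus the reduction packs. Lemma~\ref{swap} at $z$ gives $n\le2d(z)+D$, which proves~\eqref{rsmall}.

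Now send $u$ to $y_1$, $z$ to $y_2$, and $x_0$ to $y_0$ if $y_0$ exists. This placement is safe.

Suppose that $Q$ is $K_2$ or $K_3$. The gain is $D+d(z)-3$. By~\eqref{rsmall} and Lemma~\ref{gain}, it equals $r$, we have $d(z)\le2$, and $(G',H')$ is exceptional. Since $H'$ has no isolated vertex, $G'$ contains a clique of order $\alpha(H)\ge3$. Some vertex $v$ of this clique is not adjacent to $u$, so $d(v)\le d(z)$. Hence $d(v)=d(z)=2$, $vz\notin E(G)$, the clique is a triangle, and $n'\le6$. Now $r\ge2$, so $n\ge9$ and $Q=K_3$. Using $v$ instead of $x_0$ raises the gain, a contradiction.

So $H$ has no component $K_2$ or $K_3$. The graph $H'$ has no triangle and at most one component $K_2$, so $(G',H')$ is not exceptional. The gain is $D-2$. Hence $r\ge D-1\ge2$, and $G$ has no leaf. Extend the placement by sending a non-neighbor $z'$ of $z$ to $y_3$, with $z'\in N(u)$ if $d(z)<D$. It is still safe, and the remaining pair is still not exceptional. Let $a$ and $b$ be the numbers of unplaced neighbors of $z'$ and $y_3$. Then $b\le1$, and $a\ge1$ if $d(z)<D$. The new gain is
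\[
D+d(z)-4+a+b-ab\ \ge\ \min\{D+d(z)-3,\,2D-4\}\ \ge\ r,
\]
contrary to Lemma~\ref{gain}.
\end{proof}

\begin{lem}\label{K2}
Neither graph has a component $K_2$.
\end{lem}

\begin{proof}
Let $Q$ be such a component of $G$. If $\Delta(H)\le2$, then Lemma~\ref{swap}, with $Q$ as the only conflict, gives $n\le D+3$. So a vertex $w$ of maximum degree in $H$ has $d(w)\ge3$.

Suppose that $w$ has a non-neighbor $z$ with $d(w)+d(z)\ge5$. Then the reduction $(G-Q,H-w-z)$ is blocked. Its clique $K$ lies in $H$, because $G-Q$ has no isolated vertex. Also $\omega(H)\le\alpha(G)=k+1$. Let $v\in K$ be a non-neighbor of $w$. In the same way $H-w-v$ contains a $(k+1)$-clique, which is $K-v+z$ by Lemma~\ref{blocked}(c). Since $K+z$ is not a clique, $v$ is unique. So the vertices of $K-v$ are adjacent to both $w$ and $z$. This gives $D\ge d(w)\ge k+2$ and $\sigma\ge2k-3$, contrary to Lemma~\ref{blocked}(a).

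Thus $\Delta(H)=3$, and all non-neighbors of each $3$-vertex of $H$ are leaves. So $H$ has at most four non-leaves, $2e(H)\le n+8$, and the component of $w$ has at most seven vertices. Hence $H$ also has a component $K_2$. By symmetry $\Delta(G)=3$ and $2e(G)\le n+8$, and~\eqref{basic} forces $r=1$. Sending $Q$ to $w$ and a non-neighbor of $w$ has gain $1$. The graph $G'$ has a $3$-vertex and no isolated vertex, so $(G',H')$ is not exceptional. This contradicts Lemma~\ref{gain}.
\end{proof}

\begin{lem}\label{pair}
If $x\in V(G)$, $y\in V(H)$ and $d(x)+d(y)\ge3$, then $G-x$ and $H-y$ pack. So Lemma~\ref{swap} applies to a bijection sending $x$ to $y$.
\end{lem}

\begin{proof}
Otherwise this reduction is blocked, say with $K$ in $H-y$. By Lemma~\ref{blocked}(b), $H-y$ has at least $d(x)+d(y)+\eta+\binom{k-2}2$ tree components. One that contains no neighbor of $y$ has at least two edges, so there is at most one such component. Hence $d(x)=1$, $\eta=0$, $k=3$ and $j\ge2$. Lemma~\ref{blocked}(a) now gives $j=2$ and $\sigma=\varepsilon=0$. It follows that $d(y)=2$, $G-x=3K_3$, and $H$ consists of $K_4$ and two $3$-vertex paths. Send $x$ to a vertex of $K_4$. Give each triangle one vertex from each component of $H$, keeping the support of $x$ off $K_4$. This is a packing.
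\end{proof}

\section{One of the Graphs Has Two Supports}\label{supports}

We use the following notation from now on. Let $x$ be a leaf of $G$ with support $u$, and let $y\in V(H)$ have degree $b\ge2$. Take $f$ and $U$ from Lemmas~\ref{pair} and~\ref{swap}, so that $u\in U$, $|U|=b$ and $W=\{f(u)\}$. Let $t$ be the largest degree of a neighbor of $y$, and let $L$ be the set of leaves of $G$ outside $U$. Then
\begin{gather}
d(U)\ge n-t,\quad\text{strictly if $u$ has a neighbor in $U$},\label{U}\\
\xi(G)\ge d(U)-2b-|L|\ge n-t-2b-|L|\ge-t-b.\label{xi}
\end{gather}

\begin{lem}\label{thick}
Suppose that $G$ has a leaf, that $w\in V(H)$ is adjacent to all leaves of $H$ (if any), and that all non-neighbors of $w$ have degree at least $3$. Then one of them is a $3$-vertex, and $\ell(G)+\ell(H)\ge2D+2$.
\end{lem}

\begin{proof}
Let $y$ be a non-neighbor of $w$ of least degree $b$. Then
\[
\xi(H)\ge d(w)-2-\ell(H)+(b-2)(n-1-d(w))+t-b.
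\]
Adding~\eqref{xi} gives $2r-6\ge(b-2)(r+3)-2b-2$, so $b=3$. It then gives $\xi(G)+\xi(H)\ge2n-12-\ell(G)-\ell(H)$. Compare this with~\eqref{basic}.
\end{proof}

\begin{lem}\label{leaf}
One of the graphs has a leaf.
\end{lem}

\begin{proof}
Suppose that $a=\delta(G)$ and $b=\delta(H)$ are at least $2$. Lemma~\ref{swap} for two vertices of minimum degree gives
\[
6n-20\ge 2e(G)+2e(H)\ge(a+b)n+\max\{0,n-2ab\},
\]
so $a=b=2$. Choose $2$-vertices $x\in V(G)$ and $y\in V(H)$ for which the largest degrees $s$ and $t$ of their neighbors are least. In Lemma~\ref{swap}, $U$ consists of a neighbor of $x$ and a vertex $v$, and $W$ consists of a neighbor of $y$ and a vertex $w$. So $n\le s+t+d(v)+d(w)$. Apply Lemma~\ref{charge} to $V(G)$ with $v$ and to $V(H)$ with $w$. By~\eqref{basic},
\[
2D+8\le3(D+s+t-1)\Big(\frac1{s+1}+\frac1{t+1}\Big).
\]
The right side is convex in each of $s,t\in[2,D]$. Its values at the corners are $2D+6$, $2D+7-\frac3{D+1}$ and $\frac{18D-6}{D+1}$, all less than $2D+8$.
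\end{proof}

\begin{lem}\label{PN}
If $G$ has a leaf and $\delta(H)=2$, then $G$ has at least six leaves and at least two supports.
\end{lem}

\begin{proof}
Choose a $2$-vertex $y$ with $t$ least. By~\eqref{U}, $n-t\le2D$. Lemma~\ref{charge}, with $v$ a $t$-vertex, gives $\xi(H)\ge n-3-3(2D-1)/(t+1)$. By~\eqref{basic} and~\eqref{xi},
\begin{equation}\label{leaves}
\ell(G)\ge2D+7-t-\frac{3(2D-1)}{t+1}.
\end{equation}
The right side is concave in $t$. It equals $6$ at $t=2$, exceeds $D$ at $t=5$, and exceeds both $6$ and $D$ at $t=D$. So $\ell(G)\ge6$.

Suppose that $u$ is the only support. Then $\ell(G)\le d(u)\le D$, so $t\le4$. For $t=3$ and $t=4$, \eqref{leaves} gives $\ell(G)\ge10$ and $\ell(G)\ge18$, respectively. Thus $\ell(G)\ge3t$. If the non-neighbors of $u$ formed a clique, we would have $\xi(G)\ge r(r+3)-2>2r-6$. So two of them, $x_1$ and $x_2$, are nonadjacent.

Let $Z$ be the set of vertices at distance $2$ from $y$, so $|Z|\le2t-2$. Send $u$ to $y$, $x_1$ and $x_2$ to $N(y)$, and leaves to $Z$. There are no yellow edges and an unused leaf is free, so the placement is safe. We have $p=3+|Z|$, $c(X)\ge d(u)+4$ and $c(Y)\ge2+\frac32|Z|$. So the gain is at least $d(u)-|Z|/2$.

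If $t=2$, this exceeds $r$, since~\eqref{basic} and~\eqref{U} give $r\le d(u)+t-4$. If $t\ge3$, the gain is at least $2t+1\ge p$. Then $r\ge p$ by Lemma~\ref{gain}, so $(G',H')$ is a reduction. It is not blocked, as $D\ge10$. Hence it packs, a contradiction.
\end{proof}

\begin{lem}\label{rich}
One of the graphs has at least two supports.
\end{lem}

\begin{proof}
Suppose not. By Lemmas~\ref{thick}--\ref{PN}, $G$ has exactly one support $u$ and $H$ has exactly one support $w$. Let $A$ and $B$ be their sets of non-neighbors. By Lemma~\ref{thick} both contain $2$-vertices. Choose a $2$-vertex $y\in B$ with $t$ least, and define $t'$ in the same way for $A$. By~\eqref{U} there is a vertex $u'\neq u$ with $c(\{u,u'\})\ge n-t$. We may assume that $u'$ is not a leaf, since all leaves are adjacent to $u$. Note that $d(u')\ge|A|+1-t$.

Apply Lemma~\ref{charge} with $S=A$, $v=u'$, and $T$ the set of non-leaves other than $u$. We get $\xi(G)\ge n-6-\ell(G)-3(t-2)/(t'+1)$. Together with the symmetric bound and~\eqref{basic}, this gives
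\[
\ell(G)+\ell(H)\ge2D+2-\frac{3(t-2)}{t'+1}-\frac{3(t'-2)}{t+1}>D+3,
\]
where by convexity it suffices to check $t,t'\in\{2,D\}$. So each graph has at least four leaves.

If the $2$-vertices in $A$ were pairwise adjacent, there would be at most three of them. Then $\xi(G)\ge-2+(|A|-3)+(d(u')-3)\ge2r-1-t$. Since $\xi(H)\ge t-4$, this contradicts~\eqref{basic}. So $A$ contains nonadjacent $2$-vertices $x_1$ and $x_2$.

Start with $X=\{u,u',x\}$, where $x$ is a leaf. For $i=1,2$, add $x_i$ to $X$, and if $x_i$ has no neighbor in $X$, add one of its neighbors too. Each of these two steps lowers $c(X)-2|X|$ by at most $2$, so in the end $c(X)-2|X|\ge n-t-10$. Send $u$ to $y$, $x$ to $w$, $x_1$ and $x_2$ to $N(y)$, and the at most three other vertices of $X$ to leaves of $H$. Each edge from $N(y)$ to $H'$ creates at most one yellow edge, and there are no other yellow edges. So the gain is at least
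\[
n-t-10+d(w)+2\ge n-t-4\ge r.
\]
In both graphs an unused leaf is free. Hence the placement is safe and $(G',H')$ is not exceptional, contrary to Lemma~\ref{gain}.
\end{proof}

\section{Vertices of Degree Two}\label{two}

Suppose that $G$ has at least two supports. Let $u$ be one with the fewest leaves, and let $x$ be a leaf at $u$. At least half of the leaves of $G$ are not adjacent to $u$. For nonadjacent $y,z\in V(H)$, let $P(y,z)$ denote a placement that sends $u$ to $y$, $x$ to $z$, and leaves not adjacent to $u$ to $N(y)$. Each edge from $N(y)$ to $H'$ creates at most one yellow edge, so the gain is at least
\begin{equation}\label{P}
d(u)+d(z)-4+e(H[N(y)]).
\end{equation}
If $y$ is a leaf, then $P(y,z)$ exists and is safe.

\begin{lem}\label{no2}
If $G$ has at least two supports, then $H$ has no $2$-vertex.
\end{lem}

\begin{proof}
Let $y_0$ be a $2$-vertex of $H$, and let $t$ and $U=\{u,u'\}$ belong to $x$ and $y_0$.

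\begin{claim}\label{unsafe}
Let $d(z)\ge t$ and $d(y)\le3$. If $d(y)\le r$, or if $z$ is the only support of $H$, then $P(y,z)$ is not safe.
\end{claim}

Suppose that it is safe. By~\eqref{basic} and~\eqref{U}, $r\le d(u)+t-4-(D-d(u'))$. So Lemma~\ref{gain} forces equality throughout: $r=d(u)+t-4$, $d(u')=D$, $uu'\notin E(G)$, and $N(y)$ is independent. Also there are no yellow edges, so no edge joins $N(y)$ to $H'$.

We have $D>d(y)$. Otherwise $D=d(y)=3$ and $r\le2$, so $z$ is the only support. But then $z$ is adjacent to a leaf and to the three neighbors of $y$, which is impossible. Now use $u'$ instead of one of the leaves sent to $N(y)$. This gives a placement with larger gain and no yellow edges. It is safe, because $p\le r+2$ or a leaf at $z$ is free. This contradicts Lemma~\ref{gain} and proves the claim.

\case{1}{$H$ has a leaf.} By Claim~\ref{unsafe}, a vertex of degree at least $t$ is adjacent to all leaves other than itself. So $t\ge2$, and a neighbor $w$ of $y_0$ is the only support of $H$. Since $y_0$ was arbitrary, $w$ is adjacent to all $2$-vertices. By Lemma~\ref{thick}, $w$ has a non-neighbor $y$ of degree $3$, and $\ell(G)\ge D+2\ge5$. So $P(y,w)$ exists. The leaves of $H$ are free, and an unused leaf of $G$ meets no yellow edge. Thus $P(y,w)$ is safe, contrary to the claim.

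\case{2}{$H$ has no leaf.} Let $z$ have maximum degree in $H$, and let $y$ be a non-neighbor of $z$ of least degree $b$. Then
\begin{equation}\label{xiH}
\xi(H)\ge d(z)-2+(b-2)(n-1-d(z)).
\end{equation}
Since $\xi(G)\ge-t-2$, we get $2r-2\ge(b-2)(r+3)$. So $b=2$, or $b=3$ and $r\ge5$.

If $r=1$, then equality holds in~\eqref{xi}, and all vertices outside $U$ are leaves. Hence $\xi(G)\ge-4$, so $G$ consists of two disjoint stars and $H$ is $2$-regular. Send the centers to vertices with disjoint closed neighborhoods, and send two leaves of each star to the neighbors of the image of the other center. This extends to a packing. So $r\ge b$ in all cases.

By Lemma~\ref{PN}, $P(y,z)$ exists. If $b=2$, we send leaves with different supports to $N(y)$ when possible. By Claim~\ref{unsafe}, some vertex meets $n'=n-b-2$ yellow edges. It lies in $G'$, since $b<n'$. Therefore $d(N(y))\ge n-2$.

If $b=3$, we may add $d(N(y))-9$ to the right side of~\eqref{xiH}. Then $\xi(H)\ge2n-14$ and $\xi(G)\le-2D<-t-2$, a contradiction. If $b=2$, the two leaves have the same support, since $D-1<n'$. So $G$ has only two supports, and $\xi(G)\ge-4$. Also $\xi(H)\ge(t-2)+(n-6)$. Now~\eqref{basic} gives $n\ge2D+t+2$, contrary to~\eqref{U}.
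\end{proof}

\section{Proof of Theorem~\ref{tech}}\label{end}

By Lemmas~\ref{rich} and~\ref{no2}, we may assume that $G$ has at least two supports and $H$ has no $2$-vertex. Keep $u$ and $x$ as in Section~\ref{two}, and put $\lambda=\ell(H)$. For a $3$-vertex $y$ of $H$ with $t\ge3$, take $f$, $U$ and $L$ as in Section~\ref{supports}. Put $y'=f(u)$ and $L_U=L\cap N(U)$. Since $\xi(H)\ge n-2\lambda+t-3$,
\begin{equation}\label{xiG}
\xi(G)\le n-11-2D+2\lambda-t.
\end{equation}

\begin{lem}\label{three}
Let $x^*\in L$ be any leaf whose support $u^*$ is not $u$.

{\rm(a)} If $u$ has no neighbor in $U$, then $f(u^*)\in N(y')$.

{\rm(b)} $c(U)\ge n-t$ if $u^*\in U$, and $c(U+u^*)\ge n-t+1$ otherwise.

\noindent Moreover, whether or not such a leaf exists, $|L_U|\ge2D+7-t-2\lambda$.
\end{lem}

\begin{proof}
If (a) failed, changing $f$ to send $u$ to $y$, $x^*$ to $y'$ and $x$ to $f(x^*)$ would give a packing.

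Let $R=V(G)-N(U)-u$. By Lemma~\ref{swap}, $f(R)\subseteq N(y')-y$, so $|R|\le t-1$. Since $c(U)\ge|N(U)-U|+e(G[U])$, we have $c(U)\ge n-|R|-1\ge n-t$, unless $G[U]$ has just one edge and this edge avoids $u$. In that case $c(U)\ge n-|R|-2$ and (a) applies. If $u^*\notin R$, then $|R|\le t-2$ and again $c(U)\ge n-t$. If $u^*\in R$, then $u^*\notin U$ and two edges at $u^*$ avoid $U$, which gives (b). Finally, when $c(U)\ge n-t$ and $u^*\notin U$, the edge $u^*x^*$ gives (b).

By~\eqref{U}, \eqref{xi} and~\eqref{xiG}, $|L|\ge2D+5-2\lambda$, strictly if $u$ has a neighbor in $U$. Also $|L-L_U|\le|R|\le t-1$, and by (a) we have $|L-L_U|\le t-2$ if $u$ has no neighbor in $U$. The last statement follows.
\end{proof}

\case{1}{$\lambda\le1$.} By Lemma~\ref{thick}, $H$ has a $3$-vertex. Choose one, $y$, with $t$ least; then $t\ge3$. Lemma~\ref{charge}, applied to the non-leaves with $v$ a $t$-vertex, gives $\xi(H)\ge2n-3\lambda-4(n-\lambda)/(t+1)$. As $n\le3D+t$,
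\begin{equation}\label{case1}
-t-3\le\xi(G)\le3\lambda-14-2D+\frac{4(3D+t-\lambda)}{t+1}.
\end{equation}
The right side minus the left side is convex in $t$. If $D\ge5$, it is negative at $t=5$ and at $t=D$. So $t\le4$. If $\lambda=0$, then~\eqref{case1} also gives $D\ge5$ for $t=3$ and $D\ge10$ for $t=4$.

The number of $3$-vertices of $H$ is at least $2n-3\lambda-\xi(H)\ge2D+11-t-3\lambda$. Let $y_1$ be the leaf of $H$ if $\lambda=1$, and let $y_1=y$ if $\lambda=0$. Within distance $2$ of $y_1$ there are at most $D$ non-leaves in the first case and at most $3t+1$ in the second. So at least eight $3$-vertices lie farther away, and two of them, $y_2$ and $y_3$, are nonadjacent. Put $Z=N(\{y_1,y_2,y_3\})$, so that $|Z|\le9-2\lambda$.

By Lemma~\ref{three}, $|L_U|\ge D+7-2\lambda$, and hence $c(U)\ge n-t$. Write $U=\{u_1,u_2,u_3\}$, where $u_1$ has at least three neighbors in $L_U$. Send $u_i$ to $y_i$, and send leaves from $L_U$ to $Z$ so that no leaf at $u_i$ goes to $N(y_i)$. Hall's condition holds, for the following reasons. The set $N(y_1)$ is disjoint from $N(y_2)\cup N(y_3)$. The leaves at $u_1$ suffice for $N(y_2)\cap N(y_3)$. Each $u_i$ misses at least three members of $L_U$. Finally, $|L_U|>|Z|$.

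This placement has no yellow edges and has a free vertex. Each vertex of $Z$ has an edge to some $y_i$ and two more edges, so $c(Y)\ge2|Z|$. The gain is therefore at least $n-t-6\ge r+D-t-2$, and so $D\le t+2$. Also $2e(G')\le\xi(G)+2t$. By~\eqref{case1}, this is at most $D-3$ for $t=3$ and at most $(2D-3)/5$ for $t=4$. If $D\le t+1$, then $G'$ has no edges and the placement extends to a packing. If $D=t+2$, then the gain is at least $r$ and $e(G')\le1$, contrary to Lemma~\ref{gain}.

\case{2}{$\lambda\ge2$, $D\ge4$, and $H$ has only one support $w$.} By Lemma~\ref{thick}, $\ell(G)\ge D+2\ge6$, and $w$ has a non-neighbor $y$ of degree $3$. Its neighbors $y_1,y_2,y_3$ have degree at least $3$; let $d(y_1)=t$.

We use placements of the following form. Take a set $S\subseteq V(G)$, a support $v\in S$, and four leaves outside $S$. Send $v$ to $y$, the rest of $S$ to leaves of $H$, and a leaf at $v$ to $w$. Send three leaves not adjacent to $v$ to $y_1,y_2,y_3$, where the first has its support in $S$.

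The $\lambda$ edges at the leaves of $H$ and the $t+2$ edges at $y$ or $y_1$ create no yellow edges. We can count one more edge. If the leaf sent to $y_2$ has its support in $S$, count an edge at $y_2$ that avoids $y$ and $y_1$. Otherwise count the edge of $G$ at that leaf. Every other edge meeting $Y$ creates at most one yellow edge. So the gain is at least
\begin{equation}\label{case2}
c(S)-2|S|+\lambda+t-5 .
\end{equation}

Suppose that $\lambda\ge4$. At least three leaves are not adjacent to $u$, so one of them, $x^*$, is in $L$. Choose it in $L_U$ if possible. Let $S$ consist of the non-leaves in $U+u^*$, let $v=u$, and send $x^*$ to $y_1$. By Lemma~\ref{three}(b), $c(S)-2|S|\ge n-t-7$, strictly if $u^*\in U$. So the gain is at least $n+\lambda-12\ge r$. An unused leaf of $H$ is free, and an unused leaf of $G$ meets no yellow edge, so the placement is safe. Lemma~\ref{gain} forces $\lambda=D=4$ and $u^*\notin U$. Then $u$ is adjacent to all of $L_U$, and $|L_U|\ge3$. So both $G'$ and $H'$ have isolated vertices, and the pair is not exceptional, a contradiction.

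Suppose that $\lambda\in\{2,3\}$. Then $|L_U|\ge D+7-2\lambda\ge D+1$. So at least two vertices of $U$ have neighbors in $L_U$, and $c(U)\ge n-t$. Let $v$ be the one with the fewest such neighbors, let $S=U$, and take all four leaves from $L_U$. There are no yellow edges, and the unused members of $L_U$ are free. If $\lambda=3$, the gain is at least $n-8\ge r$ and $H'$ also has an isolated vertex, contrary to Lemma~\ref{gain}.

Let $\lambda=2$, so that $G'$ has at least $D-1\ge3$ free vertices. The gain is at least $n-8$ unless $c(Y)=t+5$. In that case the extra edge counted above is $y_2y_3$, the vertex $y_1$ is adjacent to $y_2$, $y_3$ and $w$, and only $t-4<n'$ edges leave $Y$. Then $H'$ has a vertex of degree at least $3$, and sending a free vertex to it raises the gain to at least $n-8$. In both cases Lemma~\ref{gain} shows that $D=4$ and $(G',H')$ is exceptional. But $G'$ has an isolated vertex, and~\eqref{xiG} with $n\le16$ gives $2e(G')\le\xi(G)+2t\le5$. This is a contradiction.

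\medskip
Before the last two cases, suppose that $H$ has at least two supports. By Lemma~\ref{no2}, $G$ has no $2$-vertex either. Take supports $u_1,u_2$ of $G$ with leaves $x_1,x_2$, and supports $w_1,w_2$ of $H$ with leaves $y_1,y_2$, so that $g=c(\{u_1,u_2\})$ and $h=c(\{w_1,w_2\})$ are largest. Then $g,h\ge5$. The \emph{crossing placement}, a form of which ends the proof in~\cite{GKMY}, sends $u_i$ to $y_i$ and $x_i$ to $w_{3-i}$. It has no yellow edges and gain $g+h-8$. We note three facts, which also hold for $H$.
\begin{enumerate}
\item[(i)] At most $g-2$ edges leave $X$. A component $K_2$ of $G'$ meets at least two of them, and a component $K_3$ meets at least three.
\item[(ii)] Every tree component of $G$ has at least three edges.
\item[(iii)] If $g=5$, then the supports of $G$ are pairwise adjacent $3$-vertices, $\ell(G)\le4$, and at most two vertices have degree less than $3$ in $G'$.
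\end{enumerate}

\case{3}{$D\ge4$ and $H$ has at least two supports.} By~\eqref{P}, $P(y_1,w_2)$ has gain at least $2$, so $r\ge2$. Counting degrees gives $\xi(G)+\xi(H)\ge2n-2\ell(G)-2\ell(H)+D-3$, so
\begin{equation}\label{many}
\ell(G)+\ell(H)\ge D+8.
\end{equation}
Since $D\ge4$, Lemma~\ref{blocked}(b) gives $n'\ge k+j+5+\eta$ and at least $4+\sigma+\eta$ tree components in any blocked reduction. If the graph with independence number $k$ is the remainder described in (iii), then~\eqref{CW} gives $4\eta\ge n'-2$, and hence
\begin{equation}\label{eta}
3\eta\ge k+j+3.
\end{equation}

Suppose that $g+h\ge12$. Then the crossing placement gives a blocked reduction, say with $K$ in $H'$. If a tree component of $H'$ is a component of $H$, then it is the only such one, and $j=3$, $k\ge4$, $\varepsilon=0$. Counting the edges leaving $Y$ gives $h-2\ge3+\sigma+\eta$, so $g+\eta\le7$. But $G'$ consists of $\eta$ copies of $K_4$ and $k-\eta\ge2$ triangles, contrary to (i). Therefore $h-2\ge4+\sigma+\eta$, and $g+\eta\le6$. If $\eta=0$, then $G'$ consists of $k\ge3$ cliques of order $2$ or $3$, again contrary to (i). So $g=5$ and $\eta=1$, contrary to~\eqref{eta}.

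We may thus assume that $h=5$ and $g\le6$. Then $\ell(G)\ge D+4\ge8$. A support of $G$ of degree at least $4$ would have degree $4$ and be adjacent to all other supports, each of degree $3$. This would allow only seven leaves. So all supports of $G$ are $3$-vertices, $u_1u_2\notin E(G)$, and there is a third support $u_3$ with a leaf $x_3$. Send $u_1,u_2,x_2,x_3$ to $y_1,y_2,w_1,w_2$, respectively. Since $c(X)+c(Y)=12$, this gives a reduction.

Suppose that it is blocked. As $\alpha(G')\ge\ell(G)-2>D$, the clique lies in $G'$. By~\eqref{eta}, $G'$ has at least $5+(k+j)/3$ tree components. Only six edges leave $X$. A tree component meeting none of them would be unique and would force $j=3$ and $k\ge4$, so there would be at least eight tree components, which is impossible. So $k=3$, $j=0$, and the six edges end in different tree components. But then $u_3$ is isolated in $G'$ and meets three of them, a contradiction.

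So the reduction packs, and the only conflict of the resulting bijection is $x_3u_3$. Let $v$ be the neighbor of $w_2$ other than $w_1$ and $y_2$. Lemma~\ref{swap} at $x_3$, with $U=\{u_2,x_2,u_3\}$, and~\eqref{many} give
\[
D+11-\ell(H)\le\ell(G)+3\le n\le7+d(v).
\]
Hence $\ell(H)=4$ and $d(v)=D$. But $h=5$ and $\ell(H)=4$ imply that $v$ is a leaf.

\case{4}{$\lambda\ge2$ and $D=3$.} All degrees in $H$ are $1$ or $3$, so $n$ is even, and $n\le12$ by~\eqref{U}. We may assume that $\ell(G)\ge5$. Indeed, if $H$ has one support, this follows from Lemma~\ref{thick}. Otherwise the two graphs play symmetric roles and $\ell(G)+\ell(H)=3n-e(G)-e(H)\ge10$.

Let $n=8$, so that $r=1$. Take a leaf $y$ of $H$ and a $3$-vertex $z$ other than its support. Then $P(y,z)$ has gain at least $1$ and has a yellow edge, contrary to Lemma~\ref{gain}.

Let $n=10$, so that $r\le3$. If $H$ has at least two supports, then $g=6$ by (iii), and the crossing placement is safe with gain at least $3$. By (i), neither $G'$ nor $H'$ is $3K_2$ or $2K_3$, contrary to Lemma~\ref{gain}. So $H$ has one support $w$, and $\lambda\in\{2,3\}$. Now $e(H)=15-\lambda$ and $e(G)\le5+\lambda$, so $G$ has at least $5-\lambda$ tree components. The smallest has at most five vertices, and exactly three if $\lambda=2$. Send its non-leaves to leaves of $H$. Send its $q\le4$ leaves to $3$-vertices other than $w$ that together meet at least $q+4$ edges. For $q=2$, any two nonadjacent ones will do. For $q\ge3$, the graph $H$ has a cubic component on six vertices, and we add $q-2$ vertices greedily to a nonadjacent pair in it. The placement has no yellow edges, is safe since $n'\ge5$, and has gain at least $3$. As $G'$ has a tree component with at least three vertices, this contradicts Lemma~\ref{gain}.

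Finally let $n=12$, and let $y$ be any $3$-vertex of $H$. Equality holds in~\eqref{U}. So $y'$ and the members of $U$ are $3$-vertices, and the sets $\{u\}$, $N(v)$ for $v\in U$, and $f^{-1}(N(y')-y)$ partition $V(G)$. In particular, $u$ has no neighbor in $U$, and
\[
f(V(G)-N(U))=N[y']-y.
\]
Two leaves of $G$ are not adjacent to $u$. If neither had its support in $U$, then by Lemma~\ref{three}(a) both of them and a support would be sent into the two-element set $N(y')-y$. So some leaf $x^*$ has its support $u^*$ in $U-u$. Exchange the images of $x$ and $x^*$. The only conflict is now $x^*u^*$, and $U$ is unchanged. The same argument gives $f(V(G)-N(U))=N[y'']-y$ for $y''=f(u^*)$.

Thus every $3$-vertex of $H$ has two neighbors of degree $3$ with the same closed neighborhood. Take $y$ to be a support, and write $N[y']=N[y'']=\{y,y',y'',v\}$. Two of the neighbors $y,y'',v$ of $y'$ also have the same closed neighborhood. Since $y$ has a leaf, these two are $y''$ and $v$. Then the neighbors of $y$ are $y'$, $y''$ and $v$, and none of them is a leaf. This contradiction completes the proof of Theorem~\ref{tech}. \qed

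\end{document}
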